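# Discontinuous Local Transformations of Holomorphic and Real Analytic Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Peetre's theorem fails in the analytic category. The sheaf of holomorphic functions on any open Riemann surface, and the sheaf of real analytic functions on any manifold of positive dimension, have linear endomorphisms which are discontinuous and hence are not differential operators, even of infinite order. In fact every linear transformation of the space of entire functions on $\mathbb C$ is induced by a sheaf endomorphism. In every complex dimension, an endomorphism is continuous if and only if it satisfies a growth condition. The continuous endomorphisms were previously determined by Ishimura.

## §1. Introduction and preliminaries.

In [7], R. Ishimura determined the continuous endomorphisms of the sheaf $\mathcal O$ of holomorphic functions on an open set $\Omega\subset\mathbb C^n$. In agreement with a conjecture attributed to Sato, they are the differential operators of infinite order:
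$$T=\sum_\alpha a_\alpha\partial^\alpha,\quad a_\alpha\in\mathcal O(\Omega),\quad \sum_\alpha \alpha!\,\delta^{-|\alpha|}\sup_L|a_\alpha|<\infty \tag{1}$$
for all compact $L\subset\Omega$ and all $\delta>0$. Prosmans and Schneiders [10] later proved a derived form of this, again for sheaves which carry their topologies.

The model for these results is Peetre's theorem [9], by which every endomorphism of the sheaf of $C^\infty$ functions is locally a differential operator. Peetre assumes no continuity. (Local operators on non-quasianalytic classes are treated in [1].) One therefore wants to know whether continuity is also automatic for holomorphic or real analytic functions. We know of no earlier answer, and we show that it is not.

*Definition 1.1.* All sheaves are sheaves of complex vector spaces, and all homomorphisms are complex linear. An endomorphism $T$ of $\mathcal O$ is *continuous* if it is continuous on each Fréchet space $\mathcal O(U)$. An endomorphism $T$ of the sheaf $\mathcal A$ of real analytic functions is *continuous* if $(Tf_\nu)(x)\to(Tf)(x)$ whenever $f_\nu\to f$ uniformly on a complex neighborhood of $x$.

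The condition on $\mathcal A$ is deliberately weak, and every differential operator of infinite order satisfies it. Corollary 5.2 and Theorem 5.4 below give:

**(2)** *If $X$ is an open Riemann surface, every linear transformation of $\mathcal O(X)$ is induced by an endomorphism of $\mathcal O$.*

**(3)** *On every real analytic manifold of positive dimension, $\mathcal A$ has a discontinuous endomorphism.*

For example, some endomorphism of $\mathcal O$ on $\mathbb C$ annihilates all polynomials and sends $e^z$ to $1$. Theorem 2.1 identifies, in every complex dimension, the hypothesis that restores continuity. We do not know whether $\mathcal O$ has discontinuous endomorphisms in complex dimension greater than one, and we do not treat compact Riemann surfaces.

Both (2) and (3) come from an extension theorem, which needs one more definition.

*Definition 1.2.* A sheaf $K$ is *separated* if any section over a connected open set which has one zero germ is zero. A subsheaf $F$ of $E$ is *saturated* if $E/F$ is separated.

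The next lemma is immediate, since a set which is locally either empty or everything is open and closed.

**Lemma 1.3.** *(a) $F$ is saturated in $E$ if and only if each section of $E$ over a connected open set which has one germ in $F$ is a section of $F$. It is enough to test the members of a base of connected open sets.*

*(b) Sections of a separated sheaf over a connected open set are linearly independent if and only if their germs at any one point are.*

In Sections 3 to 5, $X$ is a connected, non-compact, second countable real analytic manifold with an analytic Riemannian metric, and $P$ is a scalar elliptic operator of positive order on $X$ with analytic coefficients. We write $P^t$ for its transpose with respect to the volume density, and $\mathcal H$ for the sheaf of solutions of $Pu=0$. Theorem 4.1 states:

**(4)** *If $F$ is a saturated subsheaf of a sheaf $E$ on $X$, every homomorphism $F\to\mathcal H$ extends to $E$.*

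A *cell* is a relatively compact, strongly convex geodesic ball. Cells are simply connected, finite intersections of cells are connected, and $X$ has a countable base of cells. We use two standard facts about elliptic operators (see [6]).

(E1) Distribution solutions of $Pu=0$ or $P^tu=0$ are real analytic. On $\mathcal H(U)$, convergence in $L^2_{\rm loc}$ is equivalent to locally uniform convergence, and it implies uniform convergence on a complex neighborhood of each point.

(E2) If $W'\Subset W$, and $u_\nu$ and $P^tu_\nu$ are bounded in $L^2(W)$, then a subsequence of $u_\nu$ converges in $L^2(W')$.

The method of Section 2 comes from Brown's work [3] on local transformations of $C^*$-algebras, which was itself prompted by Peetre's theorem. Brown places a badly behaved element on each of infinitely many disjoint pieces and applies the transformation to their sum. This confines discontinuity to the elementary direct summands, and on these the transformation can be an arbitrary linear map. Section 2 applies the first half of this argument. Theorem 5.3 shows that, for holomorphic functions, the principal parts at each point behave like an elementary summand.

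The duality method of Section 3 adapts Malgrange's proof [8] of existence and approximation for elliptic equations to sheaves of varying and unbounded rank. The transfinite step in Section 4 is a standard device (cf. [4]). The combination of such a step with a Mittag-Leffler argument to produce discontinuous maps appears in Allan [2]. We use the axiom of choice but no further set theory.

## §2. Local transformations which respect a growth condition

For $z$ in a bounded open set $U\subset\mathbb C^n$, let $d(z,U)$ be the radius of the largest open polydisc with center $z$, and equal radii, contained in $U$.

**Theorem 2.1.** *Let $T$ be an endomorphism of $\mathcal O$ on $\Omega\subset\mathbb C^n$. Then the following are equivalent:*

*(i) $T$ is continuous.*

*(ii) For each compact $L\subset\Omega$ there is a function $\omega:(0,\infty)\to(0,\infty)$ such that, whenever $U\subset L$ is open and $f\in\mathcal O(U)$ is bounded, $|(Tf)(z)|/\omega(d(z,U))$ is bounded on $U$.*

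*Proof.* If (i) holds, then (1) and Cauchy's estimates give (ii) with $\omega(\delta)=1+\sum\alpha!\,\delta^{-|\alpha|}\sup_L|a_\alpha|$. Now assume (ii).

1) Call $z$ *singular* if $f\mapsto(Tf)(z)$ is discontinuous on $\mathcal O(U)$ for some open $U$ containing $z$. If $\Delta\Subset U$ is a polydisc with center $z$, then $(Tf)(z)$ depends only on $f_{|\Delta}$. Hence this functional is unbounded on the unit ball of $H^\infty(\Delta)$.

2) The singular points do not accumulate in $\Omega$. Otherwise there are singular points $z_k$ and mutually disjoint polydiscs $\Delta_k$, with centers $z_k$ and radii $r_k$, which lie in one compact $L\subset\Omega$ and are small enough for 1) to apply. Choose $f_k\in\mathcal O(\Delta_k)$ with $|f_k|\le1$ and $|(Tf_k)(z_k)|>k\,\omega(r_k)$. Let $f=f_k$ on $\Delta_k$. Then $f$ is bounded and holomorphic on $U=\bigcup\Delta_k$, $d(z_k,U)=r_k$, and $(Tf)(z_k)=(Tf_k)(z_k)$. This contradicts (ii).

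3) If $f_\nu\to0$ and $Tf_\nu\to g$ in $\mathcal O(U)$, then $g$ vanishes at each non-singular point of $U$. These points are dense, so $g=0$. The closed graph theorem gives (i). ∎

*Remark 2.2.* Without (ii), one might try to use disjoint singularities in place of disjoint supports. If $f$ has the same principal part as $f_k$ at $z_k$, locality says that $Tf-Tf_k$ is holomorphic near $z_k$. But by Mittag-Leffler's theorem these conditions can be met however large the $Tf_k$ are. The next two sections show that in one variable no more complicated system of singularities gives a contradiction either.

## §3. Existence and approximation for separated sheaves

In this section $K$ is a separated sheaf on $X$. We are given cells $B_1,B_2,\dots$ and sections $s_i$ of $K$, with $s_i$ defined on a neighborhood of $\overline B_i$. We assume that each stalk $K_x$ is spanned by the germs of those $s_i$ for which $x\in B_i$.

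*Definition 3.1.* Let $I$ be a finite set of indices with $B_I=\bigcap_{i\in I}B_i\neq\emptyset$. A *relation* on $I$ is a vector $c\in\mathbb C^I$ such that $\sum c_is_i$ vanishes at one point, or equivalently at all points, of $B_I$. A family $(f_i)_{i\le n}$, where $f_i$ is a function on $B_i$, is *compatible* if $\sum c_if_i=0$ almost everywhere on $B_I$ for every relation $c$ with $I\subset\{1,\dots,n\}$. Let $Z_n$ be the space of compatible families with $f_i\in\mathcal H(B_i)$.

Call a cell $W$ *$n$-small* if $s_i$ is defined on $W$ whenever $i\le n$ and $\overline B_i$ meets $W$. Let $A_W$ be the span of these $s_i$ in $K(W)$. Every point lies in arbitrarily small $n$-small cells.

We will use sections of $K\otimes\mathcal D'$, where $\mathcal D'$ is the sheaf of distributions and the tensor product is algebraic. Such a section is locally a finite sum $\sum t_j\otimes u_j$, and $P^t$ and smooth functions act on the second factor. For a section $w$, let $V(w,x)$ be the smallest subspace $V$ of $K_x$ such that $w_x\in V\otimes\mathcal D'_x$. This subspace is finite dimensional, and its formation commutes with passing to a quotient of $K$. As usual $\mathcal E'(B)$ denotes the distributions with compact support in $B$.

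**Lemma 3.2.** *Let $K'$ be a separated sheaf on a connected open set $W\subset X$, and let $w$ be a section of $K'\otimes\mathcal D'$ over $W$ with $P^tw=0$. Then the spaces $V(w,y)$ form a locally constant subsheaf of $K'$. In particular, $w=0$ if one germ of $w$ is zero.*

*Proof.* On a small cell write $w=\sum_1^r t_j\otimes u_j$ with $r$ minimal. Then the $t_j$ are linearly independent, and so are the $u_j$. By 1.3(b), $P^tu_j=0$, so the $u_j$ are analytic. Thus both families are independent at every point $y$ of the cell, and $V(w,y)$ is spanned by the germs of the $t_j$. ∎

**Lemma 3.3.** *If $(f_i)_{i\le n}$ is a compatible family of smooth functions, $\tau_i\in\mathcal E'(B_i)$, and $\sum s_i\otimes\tau_i=0$, then $\sum\langle\tau_i,f_i\rangle=0$.*

*Proof.* Every point lies in a cell $W$ such that, for each $i$, either $W\subset B_i$ or $W$ misses the support of $\tau_i$. By a partition of unity we may assume that all the $\tau_i$ are supported in one such $W$, and we may discard the indices with $W\not\subset B_i$. Choose a basis $\{s_j\}$ from among the remaining sections, and write $s_i=\sum_ja_{ij}s_j$ on $W$. Then $f_i=\sum_ja_{ij}f_j$ on $W$, while $\sum_ia_{ij}\tau_i=0$ for each $j$. ∎

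Next we introduce a Hilbert space. Let $L_n=\bigoplus_{i\le n}L^2(B_i)$, with functions extended by zero. For $\varphi\in L_n$ put $[\varphi]=\sum s_i\otimes\varphi_i$, a compactly supported section of $K\otimes\mathcal D'$. Let $Q_n$ be the space of all such sections.

For $y\in X$ let $I(y)=\{i\le n:y\in B_i\}$, and let $R(y)$ be the space of relations on $I(y)$. There are only finitely many possibilities for $I(y)$ and $R(y)$. On an $n$-small cell $W$, the section $[\varphi]$ is the $A_W$-valued function
$$y\mapsto\sum_{i\in I(y)}\varphi_i(y)s_i,$$
and this vanishes at $y$ exactly when $(\varphi_i(y))\in R(y)$. Three facts follow.

* $Q_n$ is a Hilbert space in the quotient norm from $L_n$.
* Its dual, under the pairing $\sum\int f_i\varphi_i$, is the space $C_n$ of compatible families in $L_n$.
* If finitely many $n$-small cells $W_l$ cover $\bigcup_{i\le n}\overline B_i$, the norm of $Q_n$ is equivalent to the sum of the norms in the spaces $L^2(W_l,A_{W_l})$.

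Let $Q_n^\infty$ be the image of $\bigoplus C_c^\infty(B_i)$ in $Q_n$. It is invariant under $P^t$.

**Lemma 3.4.** *There is a constant $C$, depending on $n$, such that $\|u\|\le C\|P^tu\|$ for all $u\in Q_n^\infty$.*

*Proof.* Otherwise there are $u_\nu$ with $\|u_\nu\|=1$ and $P^tu_\nu\to0$. Choose finitely many $n$-small cells $W_l'\Subset W_l$ such that the $W_l'$ cover $\bigcup_{i\le n}\overline B_i$. Apply (E2) to the components of $u_\nu$ in $A_{W_l}$. A subsequence then converges in $Q_n$ to some $u$ with $\|u\|=1$ and $P^tu=0$. Since $u$ has compact support and $X$ is connected and non-compact, this contradicts 3.2. ∎

**Proposition 3.5.** *(a) For each $g\in C_n$ there is $h\in C_n$ with $Ph_i=g_i$ on $B_i$, in the sense of distributions, for all $i\le n$.*

*(b) If $\varphi\in L_n$ and $\sum\int f_i\varphi_i=0$ for all $f\in Z_n\cap L_n$, then $[\varphi]=P^tw$ for some $w\in Q_n$.*

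*Proof.* (a) By 3.4, $P^tu\mapsto\langle g,u\rangle$ is a well-defined bounded functional on $P^tQ_n^\infty$. Let $h$ be an extension to $Q_n$. Testing on $u=s_i\otimes\psi$, with $\psi\in C_c^\infty(B_i)$, gives $Ph_i=g_i$.

(b) By (E1), the annihilator of $P^tQ_n^\infty$ in $C_n$ is $Z_n\cap L_n$. Hence $[\varphi]=\lim P^tu_\nu$ with $u_\nu\in Q_n^\infty$. By 3.4, $u_\nu$ converges in $Q_n$, and its limit is the required $w$. ∎

The next lemma is the main point. It says that a solution of $P^tw=\mu$ involves only a fixed finite set of the generators, although the stalks of $K$ may be infinite dimensional.

**Lemma 3.6.** *Given $n$, let $\mathcal W$ be the set of compactly supported sections $w$ of $K\otimes\mathcal D'$ such that $P^tw\in\sum_{i\le n}s_i\otimes\mathcal E'(B_i)$. Then there is $m\ge n$ such that*
$$\mathcal W\subset\sum_{i\le m}s_i\otimes\mathcal E'(B_i).$$

*Proof.* Let $V_y=\sum_{w\in\mathcal W}V(w,y)$, a subspace of $K_y$.

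1) Let $L$ be the union of $\bigcup_{i\le n}\overline B_i$ with the relatively compact components of its complement. Then $L$ is compact, and no component of $X\setminus L$ is relatively compact. On each such component, an element $w$ of $\mathcal W$ satisfies $P^tw=0$ and has a zero germ. By 3.2, $V_y=0$ for $y\notin L$.

2) Let $W$ be an $n$-small cell. By 1.3(b), $A_W$ generates a constant subsheaf of $K_{|W}$. It is saturated, since a section over a connected set which agrees with an element of $A_W$ at one point agrees with it everywhere. Let $K'$ be the quotient.

If $w\in\mathcal W$, its image $w'$ in $K'\otimes\mathcal D'$ satisfies $P^tw'=0$ on $W$. By 3.2 and the simple connectivity of $W$, the spaces $V(w',y)$ are the germs of a space of sections of $K'$ over all of $W$. Let $V'\subset K'(W)$ be the sum of these spaces over all $w\in\mathcal W$. Since $K'$ is separated, taking germs gives an isomorphism
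$$V'\cong(V_y+A_{W,y})/A_{W,y}\quad\text{for every }y\in W. \tag{5}$$

3) As $A_W$ is finite dimensional, (5) shows that $V_y$ is finite dimensional either at all points of $W$ or at none. Thus the set where $V_y$ is finite dimensional is open and closed. It is non-empty by 1), so it is $X$.

4) Fix $x$, and take an $n$-small cell $W$ containing $x$. By 3), $V'$ is finite dimensional. Lift a basis of $V'$ to sections of $K$ near $x$. Express these lifts, and a basis of $A_W$, in terms of the generators at $x$. We obtain a finite set $I_x$ and a cell $W_x$, with $x\in W_x\subset B_{I_x}$, such that $V_y$ lies in the span of the germs of the $s_i$, $i\in I_x$, for every $y\in W_x$. We may take these $s_i$ linearly independent. Then each $w\in\mathcal W$ has on $W_x$ a unique expression $\sum_{i\in I_x}s_i\otimes u_i$ with $u_i\in\mathcal D'(W_x)$.

5) Cover $L$ by finitely many $W_x$, and let $m\ge n$ bound the indices in the corresponding sets $I_x$. By 1) and 4), a partition of unity gives the conclusion. ∎

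**Proposition 3.7.** *Let $m$ be as in 3.6, or any larger integer, and let $k\ge m$. Then the projection of $Z_m$ to $\prod_{i\le n}\mathcal H(B_i)$ lies in the closure of the projection of $Z_k$.*

*Proof.* By (E1) and the Hahn–Banach theorem, a continuous functional on $\prod_{i\le n}\mathcal H(B_i)$ has the form $f\mapsto\sum\int f_i\varphi_i$, where $\varphi_i\in L^2$ has compact support in $B_i$. Suppose it annihilates the projection of $Z_k$, and put $\varphi_i=0$ for $i>n$. By 3.5(b), applied with $k$ in place of $n$, $[\varphi]=P^tw$ for some $w\in Q_k$. By 3.6, $w=\sum_{i\le m}s_i\otimes\nu_i$ with $\nu_i\in\mathcal E'(B_i)$. Thus $\sum_{i\le m}s_i\otimes(\varphi_i-P^t\nu_i)=0$. For $f\in Z_m$, 3.3 gives
$$\sum\int f_i\varphi_i=\sum\langle P^t\nu_i,f_i\rangle=\sum\langle\nu_i,Pf_i\rangle=0.$$
The Hahn–Banach theorem completes the proof. ∎

## §4. Extension of local transformations

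**Theorem 4.1.** *If $E$ is a sheaf on $X$ and $F$ is a saturated subsheaf, then every homomorphism $T:F\to\mathcal H$ extends to a homomorphism $E\to\mathcal H$.*

*Proof.* In the first three steps we assume that $K=E/F$ is generated by countably many sections.

1) Sections of $K$ lift locally to $E$. So we may choose cells $B_i$ and sections $e_i$ of $E$, defined near $\overline B_i$, whose images $s_i$ are as in Section 3. If $c$ is a relation on $I$, then $\sum c_ie_i$ is a section of $F$ over $B_I$. It is enough to find $f_i\in\mathcal H(B_i)$, $i\ge1$, such that
$$\sum_{i\in I}c_if_i=T\Big(\sum_{i\in I}c_ie_i\Big)\ \text{ on }B_I \tag{6}$$
for every relation $c$. Indeed, we can then define the extension on $E_x$ by
$$a+\sum c_ie_i\mapsto Ta+\sum c_if_i,$$
where $a\in F_x$ and the sums are over finitely many $i$ with $x\in B_i$. This is well defined by (6), and the same formula holds at all points near $x$.

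Let $Y_n$ be the set of families $(f_i)_{i\le n}$, $f_i\in\mathcal H(B_i)$, which satisfy (6) for all $I\subset\{1,\dots,n\}$. If $Y_n$ is not empty, it is a coset of $Z_n$.

2) We show that $Y_n\ne\emptyset$. Cover $\bigcup_{i\le n}\overline B_i$ by finitely many $n$-small cells $W_l$, and let $J_l=\{i\le n:\overline B_i\cap W_l\neq\emptyset\}$. The linear map $c\mapsto T(\sum c_ie_i)\in\mathcal H(W_l)$ is defined on the subspace of those $c\in\mathbb C^{J_l}$ for which $\sum c_is_i=0$ on $W_l$. Extend it linearly to $\mathbb C^{J_l}$, and let $f_i^l$ be its value on the $i$th basis vector.

Choose $\chi_l\in C_c^\infty(W_l)$ with $\sum\chi_l=1$ near $\bigcup_{i\le n}\overline B_i$, and put
$$u_i=\sum_{l:\,i\in J_l}\chi_lf_i^l.$$
If $c$ is a relation on $I\subset\{1,\dots,n\}$ and $W_l$ meets $B_I$, then $I\subset J_l$, and $\sum c_is_i=0$ on all of $W_l$ because $K$ is separated. Hence the smooth functions $u_i$ satisfy (6).

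Since $P$ annihilates the right side of (6), the restrictions of the $Pu_i$ to the $B_i$ form an element of $C_n$. By 3.5(a) there is $h\in C_n$ with $Ph_i=Pu_i$ on $B_i$. Then $f_i=u_i-h_i$ is in $\mathcal H(B_i)$ by (E1). These functions satisfy (6) almost everywhere, and hence everywhere.

3) Choose $n_1<n_2<\cdots$ so that 3.7 holds with $n=n_j$ and $m=n_{j+1}$. Exhaust each $B_i$ by an increasing sequence of compact sets $B_i^j$ whose interiors cover it. We choose $y^j\in Y_{n_{j+1}}$ recursively so that
$$|y_i^{j+1}-y_i^j|<2^{-j}\ \text{ on }B_i^j\text{ for }i\le n_j.$$
Given $y^j$, take any $y\in Y_{n_{j+2}}$. The first $n_{j+1}$ coordinates of $y^j-y$ form an element of $Z_{n_{j+1}}$. By 3.7 there is $z\in Z_{n_{j+2}}$ whose first $n_j$ coordinates approximate those of $y^j-y$ as closely as required. Put $y^{j+1}=y+z$.

For each $i$, the sequence $y_i^j$ converges in $\mathcal H(B_i)$, and the limits satisfy (6). This settles the countably generated case.

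4) Every non-zero separated sheaf $K$ on $X$ has a non-zero, countably generated, saturated subsheaf. To see this, let $\mathcal B$ be a countable base of cells. Choose subspaces $G_B^0\subset K(B)$, $B\in\mathcal B$, of at most countable dimension and not all zero.

Given the $G_B^j$, let $G_B^{j+1}$ be the span of those $t\in K(B)$ whose restriction to some $B'\in\mathcal B$, $B'\subset B$, is a sum of restrictions of elements of spaces $G^j_{B''}$ with $B''\supset B'$. Restriction from $B$ to $B'$ is injective and $\mathcal B$ is countable. Hence $G_B^{j+1}$ has at most countable dimension, and it contains $G_B^j$.

Let $K_0$ be the subsheaf generated by all the $G_B^j$. If $t\in K(B)$ has one germ in $K_0$, then $t\in G_B^{j+1}$ for some $j$. So $K_0$ is saturated by 1.3(a).

5) Now let $E/F$ be arbitrary. By 1.3(a), the union of a chain of saturated subsheaves is saturated. Zorn's lemma therefore gives a maximal extension of $T$ to a saturated subsheaf $F'$ of $E$. If $F'\ne E$, apply 4) to $E/F'$, and let $F''$ be the inverse image of $K_0$ in $E$. Then $F''$ is saturated in $E$, and $F''/F'=K_0$ is separated and countably generated. By 1) to 3) we can extend further to $F''$, which contradicts maximality. ∎

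**Corollary 4.2.** *$\operatorname{Ext}^1(K,\mathcal H)=0$ for every separated sheaf $K$ on $X$. In particular, $\operatorname{Ext}^1(\mathcal H,\mathcal H)=0$.*

*Proof.* If $0\to\mathcal H\to E\to K\to0$ is exact, extend the identity of $\mathcal H$ to $E$. The sheaf $\mathcal H$ is separated by (E1). ∎

## §5. Discontinuous endomorphisms of sheaves of analytic functions

**Theorem 5.1.** *Every linear transformation $t$ of $\mathcal H(X)$ is induced by an endomorphism of $\mathcal H$.*

*Proof.* Let $F\subset\mathcal H$ be the sheaf of germs of global solutions. A global solution is determined by any of its germs, so $t$ defines a homomorphism $F\to\mathcal H$. A solution on a connected open set which agrees near one point with a global solution agrees with it throughout. Thus $F$ is saturated, and 4.1 applies with $E=\mathcal H$. ∎

We will combine this with an elementary observation.

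**(7)** *An infinite dimensional Fréchet space contains a sequence $u_\nu$ which converges to a vector $u$ outside the span of the $u_\nu$.*

Indeed, by Baire's theorem the span of a linearly independent sequence is not closed.

**Corollary 5.2.** *If $X$ is an open Riemann surface, every linear transformation of $\mathcal O(X)$ is induced by an endomorphism of $\mathcal O$. In particular, $\mathcal O$ has discontinuous endomorphisms.*

*Proof.* By [5] there is a holomorphic function $g$ on $X$ whose differential never vanishes. Then $P=\partial/\partial\bar g$ is a scalar elliptic operator with analytic coefficients, and $\mathcal H=\mathcal O$. So 5.1 applies. The powers of $g$ are linearly independent, so (7) applies to $\mathcal O(X)$. Choose $t$ with $tu_\nu=0$ for all $\nu$ and $tu=1$. ∎

On $\mathbb C$ this gives $2^{\mathfrak c}$ endomorphisms, of which only $\mathfrak c$ are continuous. Even the translation $f(z)\mapsto f(z+1)$ of entire functions is induced by a sheaf endomorphism.

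For $p\in\mathbb C$, let $H_p$ be the space of principal parts at $p$, that is, of holomorphic functions on $\mathbb C\setminus\{p\}$ which vanish at infinity. The next theorem is the analogue of the arbitrary linear maps on elementary summands in [3].

**Theorem 5.3.** *Let $t_\infty$ be any linear transformation of $\mathcal O(\mathbb C)$, and for each $p\in\mathbb C$ let $t_p$ be any linear transformation of $H_p$. Then there is an endomorphism of $\mathcal O$ on $\mathbb C$ which induces $t_\infty$ and all the $t_p$.*

*Proof.* Let $F_x$ consist of the germs at $x$ of the functions in the algebraic direct sum
$$\mathcal O(\mathbb C)\oplus\bigoplus_{p\ne x}H_p.$$
The decomposition of such a germ is unique. The $F_x$ form a subsheaf $F$ of $\mathcal O$, and the given maps define a homomorphism $F\to\mathcal O$.

Suppose $f$ is holomorphic on a connected open set $U$ and agrees near one point with $g_\infty+\sum_{p\in S}g_p$, where $S$ is finite. Then the two agree on the connected set $U\setminus S$, and so $g_p=0$ for $p\in S\cap U$. Hence $f$ is a section of $F$. Thus $F$ is saturated, and 4.1 applies. ∎

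**Theorem 5.4.** *If $M$ is a real analytic manifold of positive dimension, then $\mathcal A$ has a discontinuous endomorphism on $M$. If $M=\mathbb R^n$, every linear transformation of the space of entire functions on $\mathbb C^n$ is induced by an endomorphism of $\mathcal A$.*

*Proof.* We may assume $M$ connected. Give it an analytic Riemannian metric, and let $P$ be the Laplacian of $X=M\times\mathbb R$, with last coordinate $r$. By the Cauchy–Kowalevski theorem,
$$u\mapsto(u_{|M},\ \partial_ru_{|M})$$
is an isomorphism of $\mathcal H_{|M}$ onto $\mathcal A\oplus\mathcal A$. Hence each endomorphism $T$ of $\mathcal H$ gives endomorphisms $T_1,T_2$ of $\mathcal A$ such that
$$(Tu)_{|M}=T_1(u_{|M})+T_2(\partial_ru_{|M}). \tag{8}$$

1) The Lax–Malgrange theorem [8] says that $\mathcal H(X)$ is dense in $\mathcal H(U)$ when $X\setminus U$ has no compact component. Taking for $U$ a small ball centered on $M$, we see that $\mathcal H(X)$ is infinite dimensional. By (7) and 5.1, there are $u_\nu\to u$ in $\mathcal H(X)$ and an endomorphism $T$ with $Tu_\nu=0$ and $Tu=1$.

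By (E1), the Cauchy data of $u_\nu$ converge to those of $u$ uniformly on a complex neighborhood of each point of $M$. It follows from (8) that $T_1$ and $T_2$ cannot both be continuous.

2) Let $M=\mathbb R^n$ with its flat metric. For an entire function $f$ put
$$\sigma f=\sum_{k\ge0}\frac{(-1)^kr^{2k}}{(2k)!}\,\Delta^kf.$$
Cauchy's estimates bound $|\Delta^kf(x)|$ by $n^k(2k)!\,R^{-2k}$ times the supremum of $|f|$ on the polydisc of radius $R$ about $x$. So the series converges on all of $\mathbb R^{n+1}$ to a harmonic function with Cauchy data $(f,0)$.

Given a linear transformation $t$ of the entire functions, choose a linear transformation $t'$ of $\mathcal H(X)$ with $t'\sigma=\sigma t$. This is possible because $\sigma$ is injective. If $T$ is an endomorphism of $\mathcal H$ inducing $t'$, then (8) shows that $T_1$ induces $t$. ∎

*Remark 5.5.* Theorem 4.1 is false for $\mathcal O$ on $\mathbb C^n$ when $n\ge2$. The constant sheaf on an open set $U$, extended by zero, is separated, so 4.2 would give $H^1(U,\mathcal O)=0$ for every $U$. This fails for $U=(\mathbb C^2\setminus\{0\})\times\mathbb C^{n-2}$. A counterexample in several complex variables would therefore need an extension theorem which takes pseudoconvexity into account. In that case we have only Theorem 2.1.
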